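# Cohomology of Frobenius kernels in the Verlinde category

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we determine the spectrum of the cohomology ring of the first Frobenius kernel of $GL(X)$, for every object $X$ of the Verlinde category. It is the variety of $p$-nilpotent matrices in a Slodowy slice. The same description holds for the Lie algebras in the Verlinde category obtained by semisimplifying a simple Lie algebra in very good characteristic. We compute the cohomology ring itself when $p$ exceeds the Coxeter number, and we decide which of these Lie algebras are linearly reductive.

## 1. Introduction

Let $\mathbf k$ be an algebraically closed field of characteristic $p\ge5$, and let $\mathrm{Ver}_p$ be the Verlinde category, with simple objects $L_1=\mathbf 1,L_2,\dots,L_{p-1}$. By [O] and [CEO], every Frobenius exact symmetric tensor category of moderate growth over $\mathbf k$ is a representation category of an affine group scheme in $\mathrm{Ver}_p$. These group schemes are described by the following theorem of Venkatesh [V].

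**Theorem 1.1.** *An affine group scheme $G$ of finite type in $\mathrm{Ver}_p$ is determined by its Harish-Chandra pair $(G_0,\mathfrak g)$, where $G_0$ is the underlying ordinary group scheme and $\mathfrak g=\mathrm{Lie}(G)$. Every Harish-Chandra pair occurs, and $G$ has the same representations as its pair.*

The idea behind this theorem is that $S(L_i)$ has finite length for $i>1$. The nontrivial part $\mathfrak g_{\ne0}$ of $\mathfrak g$ therefore contributes no $p$th powers, and the distribution algebra of $G$ is the tensor product of $S(\mathfrak g_{\neq0})$ with that of $G_0$. In particular, consider the first Frobenius kernel of $G$, whose pair is $((G_0)_{(1)},\mathfrak g)$. Its representations are the modules over
$$u(\mathfrak g)=U(\mathfrak g)/(x^p-x^{[p]}:x\in\mathfrak g_0).$$

The goal of this paper is to compute the cohomology of such algebras. For an ordinary restricted Lie algebra, the spectrum of the cohomology ring is the restricted nullcone $\{x:x^{[p]}=0\}$ ([J], [FP2], [SFB]). For a simple group and $p$ larger than the Coxeter number, the ring itself is the algebra of functions on the nilpotent cone ([FP1], [AJ]). Drupieski and Kujawa described the spectrum for infinitesimal unipotent supergroups, and for Frobenius kernels of $GL(m|n)$ up to a finite morphism (see [DK]).

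Much less is known outside supervector spaces. Etingof [E] computed the Ext algebra of $S(L_i)$, and Etingof and Hu [EH] computed the Chevalley–Eilenberg cohomology of linearly reductive Lie algebras. Coulembier and Flake [CF] point to infinitesimal group schemes in Verlinde categories as a subject that needs to be developed. As far as we know, the spectrum has not been determined even for $GL(\mathbf 1\oplus L_2)$. One-parameter subgroups cannot detect it: they all lie in $G_0$, which in this example is a torus.

Write $H^q(\mathfrak g,\mathbf 1)\in\mathrm{Ver}_p$ for the internal cohomology of $u(\mathfrak g)$. Following the convention of [DK] for supergroups, set
$$H(\mathfrak g)=\bigoplus_{q\ge0}\mathrm{Hom}\big(L_{p-1}^{\otimes q},H^q(\mathfrak g,\mathbf 1)\big).$$
The even part of this ring is $\mathrm{Ext}^{\mathrm{ev}}_{u(\mathfrak g)}(\mathbf 1,\mathbf 1)$.

**Theorem 1.2.** *Let $X=\bigoplus_i m_iL_i$, and write $n=\sum_i im_i=rp+s$ with $0\le s<p$. Let $e\in\mathfrak{gl}_n(\mathbf k)$ be nilpotent with $m_i$ Jordan blocks of size $i$, and let $S$ be a Slodowy slice at $e$.*

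1. *$\operatorname{Spec}H(\mathfrak{gl}(X))$ is homeomorphic to $\{x\in S:x^p=0\}$. Its dimension is*
$$\sum_{j=1}^{p-1}(m_j+\dots+m_{p-1})^2-s(r+1)^2-(p-s)r^2 .$$
2. *If $n<p$, then $H(\mathfrak{gl}(X))$ is the coordinate ring of the Frobenius twist of this variety.*

This is a case of a theorem about Lie algebras obtained by semisimplification, a construction studied by Kannan [K]. An *admissible pair* $(\mathfrak k,e)$ consists of a finite dimensional $\mathbb Z$-graded restricted Lie algebra $\mathfrak k$ over $\mathbf k$ and a restricted derivation $e$ of weight $2$, subject to three conditions:

- $e^p=0$;
- all weights of $\mathfrak k$ are at most $2p-2$;
- each Jordan block of $e$ of size $i<p$ occupies the weights $-(i-1),-(i-3),\dots,i-1$.

Replacing each block of size $i<p$ by $L_i$ and discarding the blocks of size $p$ gives a Lie algebra $\mathfrak g=\Phi(\mathfrak k)$ in $\mathrm{Ver}_p$. Modules satisfying the third condition are called *balanced*, and the same procedure turns them into $\mathfrak g$-modules.

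Fix a homogeneous Jordan basis of $\mathfrak k$, and let $\mathfrak s$ be the span of the lowest vectors of the blocks. Let $\mathfrak l=\mathfrak k\rtimes\mathbf ke$, with $e^{[p]}=0$. The *Slodowy slice* is $S=e+\mathfrak s\subset\mathfrak l$. We give $\mathbf k[S]$ the Kazhdan grading, in which the coordinate dual to a vector of weight $-j$ has degree $j+2$.

**Theorem 1.3.** *Let $(\mathfrak k,e)$ be an admissible pair and $\mathfrak g=\Phi(\mathfrak k)$.*

1. *There is a finite homomorphism of graded commutative algebras $\kappa:\mathbf k[S^{(1)}]\to H(\mathfrak g)$, and every element of $H(\mathfrak g)$ has a $p^j$th power in its image for some $j$. It induces a homeomorphism*
$$\operatorname{Spec}H(\mathfrak g)\cong S_p:=\{x\in S:x^{[p]}=0\}.$$
2. *If $M$ is a finite dimensional balanced graded $u(\mathfrak l)$-module, then the support variety of $\Phi(M)$ is*
$$\{x\in S_p: M\text{ is not free over }\mathbf k[x]/(x^p)\}.$$

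Now let $K$ be $GL_n$, or a simple algebraic group for which $p$ is very good. Let $\mathfrak k=\mathrm{Lie}(K)$ and $\mathcal N_p=\{x\in\mathfrak k:x^{[p]}=0\}$. Each $e\in\mathcal N_p$ gives an admissible pair, and we may regard $S$ as a subvariety of $\mathfrak k$ (Section 6).

**Theorem 1.4.** *In this setting, $\dim\operatorname{Spec}H(\mathfrak g)=\dim\mathcal N_p-\dim K\cdot e$. If $p$ exceeds the Coxeter number and $\mathcal N$ is the nilpotent cone of $\mathfrak k$, then $\kappa$ induces an isomorphism*
$$\mathbf k[(S\cap\mathcal N)^{(1)}]\cong H(\mathfrak g),$$
*and $H^q(\mathfrak g,\mathbf 1)$ is a direct sum of copies of $L_{p-1}^{\otimes q}$.*

The classification of linearly reductive Lie algebras in $\mathrm{Ver}_p$ is open (see [N]). Within this family we obtain a complete answer, including for primes below the Coxeter number.

**Corollary 1.5.** *The category of $u(\mathfrak g)$-modules is semisimple if and only if $e$ lies in the dense orbit of $\mathcal N_p$.*

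The proofs lift Venkatesh's tensor product decomposition to ordinary Hopf algebras. The obvious lift $u(\mathfrak k)$ of $u(\mathfrak g)$ is the wrong one. Instead, we impose on $U(\mathfrak k)$ just one $p$th power relation for each Jordan block. The finiteness of $S(L_i)$ shows that the resulting infinite dimensional algebra semisimplifies to $u(\mathfrak g)$. The directions in which the relations were imposed then form the slice.

We do not treat higher Frobenius kernels, or restricted Lie algebras in $\mathrm{Ver}_p$ that do not come from admissible pairs.

The sections are arranged as follows. Section 2 embeds $\mathrm{Ver}_p$ in a stable module category and recalls the classical results that we need. Section 3 constructs the lift, and Section 4 compares its cohomology with that of $u(\mathfrak g)$. Section 5 proves Theorem 1.3, Section 6 proves Theorems 1.2 and 1.4, and Section 7 proves Corollary 1.5.

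## 2. Technical Background

### 2.1. Notation and Conventions

1. *Weight* refers to the internal $\mathbb Z$-grading and *degree* to the cohomological grading. The shift $\langle w\rangle$ raises weights by $w$. The dual of a graded space is the direct sum of the duals of its weight spaces.
2. The superscript $(1)$ denotes the Frobenius twist. We identify a variety with its twist as a topological space.
3. For $\mathfrak g\in\mathrm{Ver}_p$, we write $\mathfrak g_0=\mathrm{Hom}(\mathbf 1,\mathfrak g)$.
4. $\Theta$ denotes the complex $L_{p-1}[-1]$. Morphisms of complexes in $\mathrm{Ver}_p$ are taken up to homotopy.
5. For $x$ in an ordinary restricted Lie algebra, $\xi(x)=x^p-x^{[p]}$. This is a central primitive element of the enveloping algebra, and it depends $p$-semilinearly on $x$.

### 2.2. Balanced modules

Let $\Lambda=\mathbf k[e]/(e^p)$, with $e$ primitive of weight $2$. Graded $\Lambda$-modules form a symmetric monoidal category under the ordinary flip. Every such module is a direct sum of Jordan blocks, and the projective, injective and free modules coincide. For $1\le i\le p-1$, let $J_i$ be the block with weights $-(i-1),\dots,i-1$.

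**Definition 2.1.** A graded $\Lambda$-module is *balanced* if it is the direct sum of a free module and finitely many blocks $J_i$. We write $\mathcal B$ for the category of finite dimensional balanced modules.

Restrict an $SL_2$-module to the diagonal torus and the raising operator. The indecomposable tilting module of highest weight $i-1$ becomes $J_i$ if $i<p$, and becomes free if $i\ge p$. Hence balanced modules are closed under tensor products and duals, and $J_1$ occurs $\delta_{ij}$ times in $J_i^*\otimes J_j$.

Let $\mathcal T$ be the bounded derived category of finite dimensional graded $\Lambda$-modules, modulo bounded complexes of free modules. By [R], this is the stable module category.

**Lemma 2.2.** *The following hold in $\mathcal T$.*

1. *$J_i[-1]\cong J_{p-i}\langle p\rangle$. In particular, $J_{p-1}[-1]\cong\mathbf k\langle p\rangle$.*
2. *$\mathrm{Hom}(\mathbf k\langle w\rangle,J_l\langle pq\rangle)$ is $\mathbf k$ if $w=pq+l-1$, and is zero otherwise.*
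3. *$\mathrm{Hom}(J_i,J_j[q])$ is $\mathbf k$ if $i=j$ and $q=0$, and is zero otherwise.*

*Proof.* The kernel of the projective cover of $J_i$ has weights $i+1,i+3,\dots,2p-i-1$, which gives 1. The socle of $J_l\langle pq\rangle$ has weight $pq+l-1$, and its inclusion does not factor through a free module. This gives 2. Since $0\le l-1\le p-2$, we have $pq+l-1=0$ only for $q=0$ and $l=1$. Statement 3 follows by decomposing $J_i^*\otimes J_j$. ∎

Consider balanced modules modulo the maps that factor through free modules. By Lemma 2.2, this category is semisimple, with simple objects $J_i$. Restriction identifies it, as a symmetric tensor category, with the semisimplification of the category of tilting $SL_2$-modules, which is $\mathrm{Ver}_p$. We denote the quotient functor by $\Phi$, so that $\Phi(J_i)=L_i$.

The lemma also shows that $\mathrm{Ext}^{>0}$ vanishes between objects of $\mathcal B$.

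**Proposition 2.3.** *For $Y\in K^b(\mathcal B)$ and $1\le l\le p-1$, there is a natural isomorphism*
$$\mathrm{Hom}_{\mathcal T}(\mathbf k\langle pq+l-1\rangle,Y)\cong\mathrm{Hom}(L_l\otimes\Theta^{\otimes q},\Phi Y).$$
*These isomorphisms are compatible with tensor products of morphisms when one factor has $l=1$. If $w\equiv-1\pmod p$, then $\mathrm{Hom}_{\mathcal T}(\mathbf k\langle w\rangle,Y)=0$.*

*Proof.* Since $\mathrm{Ext}^{>0}$ vanishes on $\mathcal B$, the category $K^b(\mathcal B)$ is a full subcategory of the derived category. Its Verdier quotient $\mathcal Q$ by the complexes of free modules is therefore a full monoidal subcategory of $\mathcal T$.

The functor $\Phi$ induces a monoidal triangulated functor $\mathcal Q\to K^b(\mathrm{Ver}_p)$. By Lemma 2.2(3), it is bijective on morphisms between shifts of the generators $J_i$, so it is an equivalence.

Fix an isomorphism $J_{p-1}[-1]\cong\mathbf k\langle p\rangle$. Then $L_l\otimes\Theta^{\otimes q}$ corresponds to $J_l\langle pq\rangle$, and every $Y$ is isomorphic in $\mathcal T$ to a direct sum of such objects. The required map is restriction along the socle inclusion $\mathbf k\langle pq+l-1\rangle\to J_l\langle pq\rangle$. It is bijective by Lemma 2.2(2), which also gives the last assertion. ∎

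For a bounded below complex $Y$ of graded $\Lambda$-modules, let $H^*(\Lambda,Y)$ be its hypercohomology. Its part of degree $a$ and weight $w$ consists of the morphisms $\mathbf k\langle w\rangle\to Y[a]$ in the derived category.

Let $t\in H^2(\Lambda,\mathbf k)$ be the periodicity class, which has weight $-2p$. If $Y$ is bounded and finite dimensional, then the part of $H^*(\Lambda,Y)[t^{-1}]$ of degree $0$ and weight $w$ is $\mathrm{Hom}_{\mathcal T}(\mathbf k\langle w\rangle,Y)$.

### 2.3. Cohomology in $\mathrm{Ver}_p$

For a $u(\mathfrak g)$-module $M$ in $\mathrm{Ver}_p$, let $C(\mathfrak g,M)$ be the normalized cochain complex. Its terms are $(\bar u^{\otimes a})^*\otimes M$, where $\bar u$ is the augmentation ideal. Its cohomology $H^q(\mathfrak g,M)$ satisfies
$$\mathrm{Hom}(L_l,H^q(\mathfrak g,M))=\mathrm{Ext}^q_{u(\mathfrak g)}(L_l,M).$$

Put $H(\mathfrak g,M)=\bigoplus_q\mathrm{Hom}(\Theta^{\otimes q},C(\mathfrak g,M))$. For $M=\mathbf 1$ this is the ring $H(\mathfrak g)$, with multiplication given by the tensor product of morphisms followed by the cup product. The *support variety* of $M$ is the closed subset of $\operatorname{Spec}H(\mathfrak g)$ defined by the kernel of $H(\mathfrak g)\to H(\mathfrak g,M\otimes M^*)$.

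### 2.4. Ordinary restricted Lie algebras

Let $\mathfrak a$ be a finite dimensional restricted Lie algebra over $\mathbf k$. The elements $\xi(x)$ generate a central subalgebra $S(\mathfrak a^{(1)})$ of $U(\mathfrak a)$, with quotient $u(\mathfrak a)$. The transgression for this extension is the Hochschild map $\mathfrak a^{(1)*}\to H^2(u(\mathfrak a),\mathbf k)$. It extends to a homomorphism $h:\mathbf k[\mathfrak a^{(1)}]\to H^{\mathrm{ev}}(u(\mathfrak a),\mathbf k)$, natural in $\mathfrak a$.

**Theorem 2.4** ([J], [FP2], [SFB, §5]). *Let $M\ne0$ be a finite dimensional $u(\mathfrak a)$-module.*

1. *$H^*(u(\mathfrak a),M)$ is finitely generated over $\mathbf k[\mathfrak a^{(1)}]$.*
2. *The kernel of $\mathbf k[\mathfrak a^{(1)}]\to H^*(u(\mathfrak a),M\otimes M^*)$ has zero set*
$$\mathcal V_{\mathfrak a}(M)=\{0\}\cup\{x:x^{[p]}=0,\ M\text{ is not free over }\mathbf k[x]/(x^p)\}.$$
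3. *Every element of $H^{\mathrm{ev}}(u(\mathfrak a),\mathbf k)$ has a $p^j$th power in the image of $h$ for some $j$.*

## 3. A lift of the restricted enveloping algebra

Fix an admissible pair $(\mathfrak k,e)$. Thus $\mathfrak k_w^{[p]}\subseteq\mathfrak k_{pw}$ and $e(x^{[p]})=(\operatorname{ad}x)^{p-1}(ex)$. The bound on the weights of $\mathfrak k$ implies that $\mathfrak s$ lies in weights $\le0$.

The blocks of size $1$ span a subspace of $\mathfrak s$ that maps isomorphically onto $\mathfrak g_0$. For $x$ in this subspace, $x^{[p]}$ has weight $0$ and is killed by $e$, so it has a class in $\mathfrak g_0$. We use this as the $p$-operation on $\mathfrak g_0$.

**Definition 3.1.** Put $\mathfrak d=\mathfrak s\oplus\mathbf ke\subseteq\mathfrak l$, and
$$A=U(\mathfrak k)/(\xi(x):x\in\mathfrak s),\qquad B=A\rtimes\Lambda=U(\mathfrak l)/(\xi(x):x\in\mathfrak d).$$

The elements $\xi(x)$ are central, primitive and killed by $e$. So $A$ is a Hopf algebra in graded $\Lambda$-modules. The associated graded algebra of its PBW filtration is
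$$Q=S(\mathfrak k)/(x^p:x\in\mathfrak s).$$

The next lemma is an analogue for $\Lambda$ of the periodicity theorem of Almkvist and Fossum [AF] for $\mathbb Z/p$.

**Lemma 3.2.** *Let $V_i$ be a Jordan block of size $i\le p$, with basis $v_j=e^jv_0$, and let $Q(V_i)=S(V_i)/(v_0^p)$. Then the component $Q^d(V_i)$ of polynomial degree $d$ is a free $\Lambda$-module for $d>p-i$.*

*Proof.* We use induction on $i$ and then on $d$. For $i=1$, these components are zero.

Suppose $i\ge2$ and $d=p-i+1$. If $i=p$, then $Q^d(V_i)=V_p$ is free. Otherwise, after a shift, $V_i=J_i$. Since $d<p$, the module $Q^d(J_i)=S^d(J_i)$ is the summand of $J_i^{\otimes d}$ cut out by the symmetrizer. It is therefore balanced, and its image under $\Phi$ is $S^{p-i+1}(L_i)$. This object is zero by the nilpotence lemma used in [V] (see [EOV, Proposition 2.4]). Hence $Q^d(J_i)$ is free.

For $d>p-i+1$, multiplication by the invariant vector $v_{i-1}$ gives an exact sequence of $\Lambda$-modules
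$$0\to Q^{d-1}(V_i)\to Q^d(V_i)\to Q^d(V_{i-1})\to0.$$
Both outer terms are free by induction. ∎

**Proposition 3.3.** *The algebra $A$ is balanced, its PBW filtration splits over $\Lambda$, and $\Phi(A)\cong u(\mathfrak g)$ as filtered Hopf algebras.*

*Proof.* The algebra $Q$ is the tensor product of the algebras $Q(V)$ over the Jordan blocks $V$ of $\mathfrak k$. Each $Q(V)$ is balanced, by Lemma 3.2 and the description of symmetric powers of degree below $p$ as summands of tensor powers. Its image under $\Phi$ is:

- $\mathbf k[x]/(x^p)$, if $V=J_1$;
- $S(L_i)$, if $V=J_i$ with $i>1$;
- $\mathbf 1$, if $V$ is free.

Therefore $Q$ is balanced, and multiplication gives an isomorphism
$$S(\mathfrak g)/(x^p:x\in\mathfrak g_0)\xrightarrow{\ \sim\ }\Phi(Q).\tag{3.1}$$

Since $\mathrm{Ext}^1$ vanishes on $\mathcal B$, the filtration of $A$ splits. So $A$ is balanced and $\operatorname{gr}\Phi(A)=\Phi(Q)$.

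The inclusion $\mathfrak g\to\Phi(A)$ is a Lie homomorphism with primitive image. It takes the $p$-operation on $\mathfrak g_0$ to the $p$th power. It thus induces a filtered Hopf algebra map $u(\mathfrak g)\to\Phi(A)$. The isomorphism (3.1) factors as a surjection onto $\operatorname{gr}u(\mathfrak g)$ followed by the associated graded of this map. Hence the map is an isomorphism. ∎

## 4. Comparison of cohomology via the PBW filtration

Let $N$ be a finite dimensional balanced graded $B$-module. Let $C$ be the normalized cochain complex of $A$ with coefficients in $N$, so that $C^a=(\bar A^{\otimes a})^*\otimes N$. It is a complex of balanced modules, and Proposition 3.3 gives
$$\Phi C=C(\mathfrak g,\Phi N).$$

As for any smash product, we also have $H^*(\Lambda,C)=H^*(B,N)$, compatibly with cup products. Graded and ungraded cohomology of $B$ agree because $B$ is Noetherian.

The functor $\Phi$ is defined term by term and does not respect quasi-isomorphisms of unbounded complexes. To compare the two cohomologies, we approximate $C$ by bounded complexes.

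Let $F^dC$ consist of the cochains that vanish on tensors of total PBW degree less than $d$. This decreasing filtration has the following properties.

- It splits in each term, and it is complete in each degree and weight.
- The quotient $C/F^dC$ is a bounded complex in $\mathcal B$.
- The complex $\operatorname{gr}^dC$ is the part of polynomial degree $d$ in the cochain complex of $Q$, tensored with $N$.
- For $N=\mathbf k$, each $F^dC$ is a differential graded ideal.

Define the *level* of a class of degree $a$ and weight $w$ to be $w+pa$. The class $t$ has level $0$.

**Lemma 4.1.** *There is a constant $c$ such that, for all $d$, the space $H^*(\Lambda,F^dC)$ lies in levels $\ge2d-c$.*

*Proof.* The algebra $Q$ is a tensor product of polynomial and truncated polynomial algebras in one variable. Hence
$$H^*(Q,\mathbf k)\cong\wedge(\mathfrak k^*)\otimes S(\mathfrak s^{(1)*})\tag{4.1}$$
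as a graded vector space. The exterior generators have degree $1$ and polynomial degree $1$. The symmetric generators have degree $2$, polynomial degree $p$, and nonnegative weight, because $\mathfrak s$ lies in weights $\le0$.

It follows that the weights of $H^*(Q,\mathbf k)\otimes N$ are bounded below by some $-c$. Also, a class of polynomial degree $d$ has degree at least $2d/p$. So $H^*(\operatorname{gr}^dC)$ lies in levels $\ge2d-c$.

Consider a cocycle in $F^dC$ of smaller level. It can be corrected by coboundaries into $F^{d+1}C$, then into $F^{d+2}C$, and so on. By completeness it is a coboundary. Thus $H^*(F^dC)$ also lies in levels $\ge 2d-c$.

Finally, the minimal free resolution of $\mathbf k$ over $\Lambda$ has generators in weights $0,2,2p,2p+2,\dots$, so its $b$th generator has weight at most $pb$. The lemma now follows from the first quadrant spectral sequence
$$H^b(\Lambda,H^a(F^dC))\Rightarrow H^{a+b}(\Lambda,F^dC).\qquad∎$$

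Let $R(N)$ be the degree $0$ part of $H^*(B,N)[t^{-1}]$. It is graded by weight.

**Theorem 4.2.** *For $1\le l\le p-1$, there are isomorphisms, natural in $N$,*
$$R(N)_{pq+l-1}\cong\mathrm{Hom}\big(L_l\otimes\Theta^{\otimes q},C(\mathfrak g,\Phi N)\big).$$
*For $N=\mathbf k$ and $l=1$, they give an algebra isomorphism $\bigoplus_qR(\mathbf k)_{pq}\cong H(\mathfrak g)$.*

*Proof.* Fix $w=pq+l-1$. By Lemma 4.1 and the long exact sequence, the map $H^*(\Lambda,C)\to H^*(\Lambda,C/F^dC)$ is an isomorphism in level $w$ once $2d-c>w+p$. Inverting $t$ preserves levels. So for large $d$, Proposition 2.3 gives
$$R(N)_w\cong\mathrm{Hom}_{\mathcal T}(\mathbf k\langle w\rangle,C/F^dC)\cong\mathrm{Hom}\big(L_l\otimes\Theta^{\otimes q},\Phi(C/F^dC)\big).$$

The algebra $\Phi(Q)$ has finite length, so it vanishes above some polynomial degree $d_0$. Consequently $\Phi(F^dC^a)=0$ for $d>ad_0$. For large $d$, we may therefore replace $\Phi(C/F^dC)$ by $\Phi C$ on the right.

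These isomorphisms are compatible as $d$ increases, and they are natural in $N$. For $N=\mathbf k$, the quotient map $C\to C/F^dC$ is a map of differential graded algebras. Multiplicativity then follows from Proposition 2.3. ∎

In particular $H(\mathfrak g)$ is commutative, since the even cohomology of the Hopf algebra $B$ is.

## 5. The spectrum of the lifted algebra

Let $z_1,\dots,z_m\in B$ be the elements $\xi(x)$, for $x$ in a basis of a complement to $\mathfrak d$ in $\mathfrak l$. They generate a central polynomial Hopf subalgebra $Z$. The algebra $B$ is free over $Z$, with quotient $u(\mathfrak l)$.

For a $u(\mathfrak l)$-module $N$, the Lyndon–Hochschild–Serre spectral sequence reads
$$E_2=H^*(u(\mathfrak l),N)\otimes\wedge\big((\mathfrak l/\mathfrak d)^{(1)*}\big)\Rightarrow H^*(B,N).\tag{5.1}$$
By naturality of transgression, its differential $d_2$ on the exterior generators is the Hochschild map.

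Put $P=\mathbf k[\mathfrak l^{(1)}]$. The Hochschild map and inflation give a homomorphism $P\to H^{\mathrm{ev}}(B,\mathbf k)$. We normalize $t$ to be the image of the linear function on $\mathfrak l^{(1)}$ given by the coefficient of $e$.

**Proposition 5.1.** *Let $M\neq0$ be a finite dimensional $u(\mathfrak l)$-module.*

1. *$H^*(B,M)$ is a finitely generated $P$-module, killed by the ideal of $\mathfrak d$.*
2. *The kernel of $P\to H^*(B,M\otimes M^*)$ has zero set $\mathcal V_{\mathfrak l}(M)\cap\mathfrak d$.*
3. *Every element of $H^{\mathrm{ev}}(B,\mathbf k)$ has a $p^j$th power in the image of $P$ for some $j$.*

*Proof.* Statement 1 follows from (5.1) and Theorem 2.4(1), because the linear functions vanishing on $\mathfrak d$ are transgressions.

For the other statements, we approximate $B$ by the finite dimensional Hopf algebras
$$B_r=B/(z_1^{p^r},\dots,z_m^{p^r}),\qquad r\ge1.$$
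By the PBW theorem, $B_r=u(\mathfrak l_r)$, where
$$\mathfrak l_r=\mathfrak l\oplus\mathrm{span}\{z_i^{p^a}:0\le a<r\}.$$

Inflation from $\mathbf k[z]/(z^{p^r})$ to $\mathbf k[z]/(z^{p^{r+1}})$ preserves the cohomology generator of degree $1$ and kills the one of degree $2$. Comparing (5.1) with the corresponding spectral sequences for the $B_r$, we obtain
$$\varinjlim_rH^*(B_r,N)=H^*(B,N)\tag{5.2}$$
for every $u(\mathfrak l)$-module $N$.

Write $y\in\mathfrak l_r$ as $x+z$, with $x\in\mathfrak l$ and $z$ in the second summand. In $B_r$ we have
$$y^p=x^{[p]}+\xi(x)+z^p.$$
These three terms lie respectively in $\mathfrak l$, in the span of the $z_i$, and in the span of their higher $p$-powers. So $y^p=0$ if and only if $x^{[p]}=0$, $x\in\mathfrak d$, and $z$ lies in $W_r=\mathrm{span}\{z_i^{p^{r-1}}\}$. Since $z$ acts on $M$ by zero,
$$\mathcal V_{\mathfrak l_r}(M)=(\mathcal V_{\mathfrak l}(M)\cap\mathfrak d)\times W_r.\tag{5.3}$$

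By (5.2), a power of $f\in P$ vanishes in $H^*(B,M\otimes M^*)$ exactly when a power of it vanishes in some $H^*(B_r,M\otimes M^*)$. Statement 2 now follows from (5.3) and Theorem 2.4(2).

Let $\zeta\in H^{\mathrm{ev}}(B,\mathbf k)$. By (5.2) it comes from some $B_r$. By Theorem 2.4(3), some $\zeta^{p^j}$ is the image of a function $f$ on $\mathfrak l_r^{(1)}$. Let $f_0\in P$ be the restriction of $f$ to the subspace $\mathfrak l^{(1)}$, and pull $f_0$ back along the projection $\mathfrak l_r\to\mathfrak l$.

The map $\mathfrak l_{r+1}\to\mathfrak l_r$ kills $W_{r+1}$. By (5.3), it sends $\mathcal V_{\mathfrak l_{r+1}}(\mathbf k)$ into the subspace $\mathfrak l$, where $f-f_0$ vanishes. Hence $f-f_0$ becomes nilpotent in $H^*(B_{r+1},\mathbf k)$. A higher $p$-power of $\zeta$ is therefore the image of a power of $f_0$. This proves 3. ∎

*Proof of Theorem 1.3.* Let $I(\mathfrak d)\subset P$ be the ideal of $\mathfrak d$. The degree $0$ part of $(P/I(\mathfrak d))[t^{-1}]$ is $\mathbf k[S^{(1)}]$, so we get a homomorphism $\mathbf k[S^{(1)}]\to R(\mathbf k)$.

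If $\lambda$ is dual to a vector of $\mathfrak s$ of weight $-j$, then $\lambda/t$ has weight $p(j+2)$. By Theorem 4.2, the homomorphism therefore lands in $H(\mathfrak g)$ and takes the Kazhdan grading to the cohomological grading. Call it $\kappa$.

Now invert $t$ in Proposition 5.1 and take degree $0$.

- Statement 1 shows that $\kappa$ is finite.
- Statement 3 shows that every element of $H(\mathfrak g)$ has a $p$-power in its image.
- Statement 2, with $M=\mathbf k$, shows that its kernel has zero set $S_p$.

This proves part 1.

For part 2, we may assume $M\ne0$. Apply the naturality in Theorem 4.2 to the coevaluation $\mathbf k\to M\otimes M^*$. It identifies the kernel of
$$\mathbf k[S^{(1)}]\to H(\mathfrak g,\Phi M\otimes\Phi M^*)$$
with the kernel of $\mathbf k[S^{(1)}]\to R(M\otimes M^*)$. By Proposition 5.1(2), the zero set of this ideal is $\mathcal V_{\mathfrak l}(M)\cap S$. ∎

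**Example 5.2.** Take $\mathfrak k=J_i$ with zero bracket and zero $p$-operation, where $2\le i\le p-1$. Then $u(\mathfrak g)=S(L_i)$. For $v\in\mathfrak s$ we have $(e+v)^{[p]}=e^{p-1}v=0$. So the spectrum is an affine line, with a coordinate of degree $i+1$. This agrees with the computation in [E].

## 6. Lie algebras obtained from reductive groups

Let $K$ be $GL_n$, or a simple group for which $p$ is very good, and let $e\in\mathcal N_p$. There is a homomorphism $SL_2\to K$ whose differential takes the raising operator to $e$, and for which $\mathfrak k$ is a tilting module with weights at most $2p-2$.

For simple $K$, this is the theorem of Seitz [Se, Theorem 1.1], together with its version for nilpotent elements in [M]. For $GL_n$, let $SL_2$ act irreducibly on each Jordan block of $\mathbf k^n$. In both cases, the weight grading makes $(\mathfrak k,\operatorname{ad}e)$ an admissible pair.

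Since the derivation is inner, there is an isomorphism of restricted Lie algebras
$$\mathfrak l\cong\mathfrak k\times\mathbf k,\qquad x+a\operatorname{ad}e\mapsto(x+ae,a),\tag{6.1}$$
where the second factor has zero $p$-operation. It identifies $S$ with $e+\mathfrak s\subset\mathfrak k$, and $S_p$ with $S\cap\mathcal N_p$.

We use three standard facts. Orbit maps in $\mathfrak k$ are separable. The variety $\mathcal N_p$ is irreducible [NPV]. If $p$ exceeds the Coxeter number, then $\mathcal N_p=\mathcal N$ is a reduced complete intersection.

**Lemma 6.1.** *The action map $K\times S\to\mathfrak k$ is smooth. The variety $S\cap\mathcal N_p$ has pure dimension $\dim\mathcal N_p-\dim K\cdot e$.*

*Proof.* This is the usual argument of Slodowy [Sl]. The differential at $(1,x)$ is surjective exactly when $[\mathfrak k,x]+\mathfrak s=\mathfrak k$. This is an open condition, and it holds at $x=e$. It is also invariant under the $\mathbb G_m$-action that defines the Kazhdan grading, and that action contracts $S$ to $e$. So it holds everywhere, and the map is smooth of relative dimension $\dim\mathfrak s$.

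The preimage of $\mathcal N_p$ is $K\times(S\cap\mathcal N_p)$. The formula follows, because $\dim\mathfrak k-\dim\mathfrak s=\dim[\mathfrak k,e]=\dim K\cdot e$. ∎

*Proof of Theorem 1.4.* The dimension formula follows from Theorem 1.3 and Lemma 6.1.

Suppose that $p$ exceeds the Coxeter number. By [FP1] and [AJ], the Hochschild map induces an isomorphism $\mathbf k[\mathcal N^{(1)}]\cong H^*(u(\mathfrak k),\mathbf k)$. By (6.1),
$$H^*(u(\mathfrak l),\mathbf k)=\mathbf k[\mathcal N^{(1)}]\otimes\mathbf k[t]\otimes\wedge(\eta),\qquad\deg\eta=1.$$

Invert $t$ in (5.1), with $N=\mathbf k$. After dividing linear functions by $t$, the complex $(E_2,d_2)$ becomes the Koszul complex over $\mathbf k[\mathcal N^{(1)}]$ on the affine linear equations of $S^{(1)}$, tensored with $\mathbf k[t^{\pm1}]\otimes\wedge(\eta)$.

The variety $\mathcal N$ is Cohen–Macaulay, and $S\cap\mathcal N$ has the expected codimension by Lemma 6.1. So the Koszul complex has homology only in its bottom term. The scheme $S\cap\mathcal N$ is reduced, because $K\times(S\cap\mathcal N)$ is smooth over $\mathcal N$. The spectral sequence collapses to
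$$H^*(B,\mathbf k)[t^{-1}]=\mathbf k[(S\cap\mathcal N)^{(1)}]\otimes\mathbf k[t^{\pm1}]\otimes\wedge(\eta).$$

Taking degree $0$ gives $R(\mathbf k)=\mathbf k[(S\cap\mathcal N)^{(1)}]$. All weights of this algebra are divisible by $p$. Theorem 4.2 with $l=1$ identifies it with $H(\mathfrak g)$. The same theorem with $l>1$ shows that $H^q(\mathfrak g,\mathbf 1)$ has no simple summand other than $L_{p-1}^{\otimes q}$. ∎

*Proof of Theorem 1.2.* Let $V=\bigoplus m_iJ_i$ and $\mathfrak k=V\otimes V^*$. Then $\Phi(\mathfrak k)=X\otimes X^*$ as associative algebras. Hence $\Phi(\mathfrak k)=\mathfrak{gl}(X)$ with its usual $p$-operation, and Theorems 1.3 and 1.4 apply.

The dense orbit of $\mathcal N_p$ has $r$ blocks of size $p$ and, if $s>0$, one block of size $s$. The dimension of the centralizer of a nilpotent matrix is the sum of the squares of the parts of the transposed partition. Subtracting the two centralizer dimensions gives the stated formula. ∎

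**Example 6.2.** Let $X=\mathbf 1\oplus L_{n-1}$ with $3\le n<p$. Then $e$ is subregular, and the slice is a Kleinian singularity of type $A_{n-1}$:
$$H(\mathfrak{gl}(X))\cong\mathbf k[x,y,z]/(xy-z^n),\qquad\deg x=\deg y=n,\quad\deg z=2.$$
The underlying ordinary group of $GL(X)$ is a torus, but the spectrum is a surface.

## 7. Linear reductivity

To pass from the cohomology of $\mathbf 1$ to semisimplicity, we need to control modules that are not given in the form $\Phi(M)$. We return to an arbitrary admissible pair.

**Lemma 7.1.** *For every $u(\mathfrak g)$-module $M$ of finite length, the $H(\mathfrak g)$-module*
$$\bigoplus_{l,q}\mathrm{Hom}\big(L_l\otimes\Theta^{\otimes q},C(\mathfrak g,M)\big)$$
*is finitely generated.*

*Proof.* Let $C$ and $C'$ be the cochain complexes of $A$ and $U=U(\mathfrak k)$ with trivial coefficients. Let $I$ be the kernel of $U\to A$. This surjection is strict for the PBW filtrations. So $C$ is a filtered subcomplex of $C'$, and the sequence
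$$0\to C\to C'\to C'/C\to0$$
remains exact on each $F^d$ and each $\operatorname{gr}^d$.

A homogeneous $\lambda\in\mathfrak s^{(1)*}$ defines a functional on $I$ through $I/\bar UI=\mathfrak s^{(1)}$. This functional is an $e$-invariant $1$-cocycle of $C'/C$. It lies in $F^p$, since $I$ contains no nonzero element of PBW degree below $p$. The connecting homomorphism sends it to a class $\zeta_\lambda\in H^2(\Lambda,F^pC)$.

Let $\bar\zeta_\lambda\in H^2(\Lambda,\operatorname{gr}^pC)$ be the image of $\zeta_\lambda$. It is obtained by the same construction from $S(\mathfrak k)\to Q$. Its image in $H^2(Q,\mathbf k)$ is therefore, up to sign, the symmetric generator $\lambda$ in (4.1).

Choose $\widetilde M\in\mathcal B$ with $\Phi\widetilde M\cong M$ as an object of $\mathrm{Ver}_p$. By (4.1), the $\Lambda$-module $H^*(Q,\mathbf k)\otimes\widetilde M$ is finitely generated over the invariant polynomial ring $S(\mathfrak s^{(1)*})$. The periodic resolution of $\mathbf k$ and the hypercohomology spectral sequence then show that
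$$\bigoplus_dH^*(\Lambda,\operatorname{gr}^dC\otimes\widetilde M)$$
is finitely generated over the algebra generated by $t$ and the $\bar\zeta_\lambda$.

Invert $t$, take degree $0$, and apply Proposition 2.3 to each bounded complex $\operatorname{gr}^dC\otimes\widetilde M$. We find that
$$\bigoplus_{d,l,q}\mathrm{Hom}\big(L_l\otimes\Theta^{\otimes q},\Phi(\operatorname{gr}^dC)\otimes M\big)$$
is finitely generated over the algebra generated by the $\bar\zeta_\lambda/t$.

This module is the first page of the spectral sequence of the PBW filtration on $C(\mathfrak g,M)$, and that filtration is finite in each degree. The classes $\bar\zeta_\lambda/t$ are permanent cycles. Indeed, Proposition 2.3 applied to $F^pC/F^dC$, for large $d$, turns $\zeta_\lambda/t$ into a class in $F^pC(\mathfrak g,\mathbf 1)$ with symbol $\bar\zeta_\lambda/t$. By Noetherianity, the last page is finitely generated over these classes. Hence the abutment is finitely generated over $H(\mathfrak g)$. ∎

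**Theorem 7.2.** *For an admissible pair, the category of $u(\mathfrak g)$-modules is semisimple if and only if $S_p=\{e\}$.*

*Proof.* If the category is semisimple, then $H(\mathfrak g)=\mathbf k$, and $S_p$ is a point by Theorem 1.3.

Conversely, suppose $S_p$ is a point. Then $H(\mathfrak g)$ is finite dimensional by Theorem 1.3. By Lemma 7.1, $\mathrm{Ext}^q_{u(\mathfrak g)}(\mathbf 1,M)=0$ for large $q$, for each of the finitely many simple modules $M$. So $\mathbf 1$ has finite projective dimension.

In a finite tensor category, projective objects are injective [EGNO, Proposition 6.1.3]. Thus $\mathbf 1$ is projective, and the category is semisimple [EGNO, Corollary 4.2.13]. ∎

*Proof of Corollary 1.5.* The variety $S\cap\mathcal N_p$ contracts to $e$, so it equals $\{e\}$ exactly when it has dimension $0$. By Lemma 6.1, this happens exactly when $K\cdot e$ is dense in $\mathcal N_p$. Now apply Theorem 7.2. ∎
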